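\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\h}{\mathfrak{h}}
\newcommand{\dd}{\mathfrak{d}}
\newcommand{\m}{\mathfrak{m}}
\newcommand{\p}{\mathfrak{p}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\rr}{\mathbf{r}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\ad}{\operatorname{ad}}
\newcommand{\Ad}{\operatorname{Ad}}
\newcommand{\ev}{\operatorname{ev}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\begin{document}
\title{Monodromy of KZ equations for arbitrary trigonometric r-matrices}
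\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Etingof and Geer expressed the monodromy of the Knizhnik-Zamolodchikov equations with the r-matrix $(r_{21}e^u+r)/(e^u-1)$ through a quantization of $r$. We treat an arbitrary trigonometric r-matrix, periodic or quasiperiodic, over any associative superalgebra. We show that the monodromy determines, and is determined by, the residue and the zero Fourier mode of the r-matrix. It is given by a quantum R-matrix exactly when these two tensors come from a constant r-matrix. This condition holds for all periodic r-matrices and for the whole trigonometric list of Belavin and Drinfeld, but it can fail for $\mathfrak{sp}_4$.

The proof uses a formal Gibbs measure on a symplectic leaf of a loop group, and the Verma modules of Etingof and Kazhdan.
\end{abstract}

\maketitle

\section{Introduction}

Let $A$ be an associative superalgebra, and let $\rr(u)\in A\otimes A$ satisfy the unitarity condition $\rr(u)=-\rr_{21}(-u)$ and the classical Yang-Baxter equation (CYBE)
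\begin{equation}\label{E:CYBE}
[\rr_{12}(u_1-u_2),\rr_{13}(u_1-u_3)]+[\rr_{12}(u_1-u_2),\rr_{23}(u_2-u_3)]+[\rr_{13}(u_1-u_3),\rr_{23}(u_2-u_3)]=0.
\end{equation}
If $s\in A$ is even and $s\otimes 1+1\otimes s$ commutes with $\rr(u)$, then the Knizhnik-Zamolodchikov (KZ) equations
\begin{equation}\label{E:KZ}
\frac{\partial F}{\partial u_k}=\frac{h}{2\pi i}\Big(\sum_{j\ne k}\rr_{kj}(u_k-u_j)+s^{(k)}\Big)F,\qquad k=1,\dots,n,
\end{equation}
define a flat connection. We study the \emph{trigonometric} case, in which $(e^u-1)\rr(u)$ is a finite sum of exponentials and $\rr$ is $2\pi i$-periodic up to conjugation by an element $\gamma\in A$. The monodromy is then a representation of the braid group of the cylinder.

Etingof and Geer \cite{EG} computed this representation for
\begin{equation}\label{E:EG}
\rr(u)=\frac{r_{21}e^u+r}{e^u-1},
\end{equation}
where $r$ is a constant solution of the CYBE; see also \cite{GT}, where the computation is credited to Etingof, Geer and Schiffmann. The functions \eqref{E:EG} are the periodic trigonometric r-matrices that stay bounded as $\Re u\to\pm\infty$. A general trigonometric r-matrix may grow exponentially, and then the identification with rational KZ equations used in \cite{EG} is not available.

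The purpose of this paper is to treat all trigonometric r-matrices. Let $\Omega$ be the residue of $\rr$ at $0$, and let $-c^0$ be the constant term of its Fourier series in the half-plane $\Re u<0$. Our first theorem says that the monodromy depends only on $\Omega$ and $c^0$, and that both can be recovered from it. All the other Fourier modes are removed by an entire gauge transformation.

One would then expect the monodromy to be given always by Drinfeld-Kohno formulas
$$
b_k\mapsto \sigma_{k,k+1}R_{k,k+1},\qquad X_1\mapsto R_{12}^{-1}\cdots R_{1n}^{-1}(\gamma e^{hs})^{(1)}
$$
with a quantum R-matrix $R$. Our second theorem says that this is so if and only if there is a suitably invariant constant r-matrix with symmetrization $\Omega$ whose $\gamma$-fixed part is $c^0$. In that case one can take for $R$ its Etingof-Kazhdan quantization. The condition is automatic for periodic $\rr$. It also holds for every trigonometric r-matrix in the list of Belavin and Drinfeld \cite{BD1}, including those twisted by a diagram automorphism, and there we express the answer through the Drinfeld-Jimbo R-matrix. On the other hand, we exhibit an r-matrix for $\mathfrak{sp}_4$ which violates the condition. For such r-matrices we obtain a normal form of the equations, but no quantum group formula. Throughout, $h$ is a formal parameter.

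KZ equations for general r-matrices are due to Cherednik, who studied their local monodromy and computed the global monodromy in examples related to Hecke algebras \cite{Ch}. The elliptic case, which we do not consider, was treated by Etingof \cite{E}. Brochier \cite{Br} proved formulas of the above shape for the cyclotomic KZ equations. Up to terms depending on the total weight, these are the equations of the standard r-matrix twisted by a regular inner automorphism of finite order. The closest precedent for our gauge transformation is the action of the dynamical affine Weyl group on solutions of the standard trigonometric KZ equations \cite{TV,EV}. We construct the transformation as a classical KMS functional, in the sense of \cite{W,DW}, for a Poisson bracket of the type introduced in \cite{STS}. For simple Lie algebras, the description of trigonometric r-matrices as classical twists of loop algebras appears in \cite{AM}. Our proofs do not use the theorem of \cite{EG}.

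Section 2 contains notation and elementary facts on r-matrices. In Section 3 we state the two theorems and derive their corollaries. Section 4 compares KZ equations with the same residue and zero mode, and Section 5 computes the monodromy.

\section{Preliminaries}

We work over $\C$ and put $\hbar=h/2\pi i$. The graded flip is denoted by $\sigma$. We write $a^{(k)}$ for an element $a$ placed in the $k$th tensor factor, and $x_{jk}$ for a tensor $x$ placed in the factors $j,k$. Formulas are written for even elements, and the sign rule gives the general case. A function with values in $V[[h]]$ is called holomorphic if each of its coefficients is a holomorphic function with values in a finite dimensional subspace of $V$.

\subsection{Trigonometric r-matrices}
Let $A$ be a unital associative superalgebra, and let $\gamma\in A$ be an even invertible element such that $\Ad\gamma$ is diagonalizable. Thus
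$$
A=\bigoplus_{\lambda\in\C/\Z}A^\lambda,\qquad A^\lambda=\{a:\ \gamma^{-1}a\gamma=e^{2\pi i\lambda}a\}.
$$
If $x\in A\otimes A$ commutes with $\gamma\otimes\gamma$, then $x^\lambda$ denotes its component in $A^\lambda\otimes A^{-\lambda}$.

\begin{definition}
A \emph{trigonometric r-matrix with twist $\gamma$} is a unitary solution of \eqref{E:CYBE} of the form
$$
\rr(u)=\frac{1}{e^u-1}\sum_{\mu\in\C}p_\mu e^{\mu u},
$$
where the sum is finite and $p_\mu\in A^\mu\otimes A^{-\mu}$ is even.
\end{definition}

The condition on $p_\mu$ expresses the quasiperiodicity $\rr(u+2\pi i)=(\Ad\gamma^{-1}\otimes 1)\rr(u)$. The residue of $\rr$ at $0$ is $\Omega=\sum p_\mu$. For $\lambda\in\C$ put $c^\lambda=\sum_{k\ge 0}p_{\lambda-k}$. Then
\begin{equation}\label{E:Fourier}
\rr(u)=-\sum_\lambda c^\lambda e^{\lambda u}\quad(\Re u<0),\qquad
\rr(u)=\sum_\lambda(\Omega^\lambda-c^\lambda)e^{\lambda u}\quad(\Re u>0).
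\end{equation}
We call $c^0$ the \emph{zero mode} of $\rr$. For \eqref{E:EG} it equals $r$. Only finitely many cosets of $\Z$ occur in \eqref{E:Fourier}, and in each of them
\begin{equation}\label{E:tails}
c^\lambda=0\ \text{ for }\Re\lambda\ll0,\qquad c^\lambda=\Omega^\lambda\ \text{ for }\Re\lambda\gg0 .
\end{equation}
By \eqref{E:Fourier}, unitarity is equivalent to $c^\lambda+c^{-\lambda}_{21}=\Omega^\lambda$. The CYBE is equivalent to
\begin{equation}\label{E:modes}
[c_{12}^{-\lambda_2},c_{13}^{-\lambda_3}]+[c_{12}^{\lambda_1},c_{23}^{-\lambda_3}]+[c_{13}^{\lambda_1},c_{23}^{\lambda_2}]=0\qquad(\lambda_1+\lambda_2+\lambda_3=0).
\end{equation}
In particular, $c^0$ satisfies the constant CYBE and $c^0+c^0_{21}=\Omega^0$.

Let $\g\subset A$ be the span of the left components of all $\rr(u)$; by unitarity it is also the span of the right components. It is finite dimensional and stable under $\Ad\gamma$. Applying linear functionals to the last two factors of \eqref{E:CYBE} shows that $\g$ is a Lie superalgebra. Taking the residue of \eqref{E:CYBE} at $u_1=u_2$ shows that $\Omega$ is $\g$-invariant.

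We include a proof of the following familiar fact.

\begin{lemma}\label{L:ext}
Let $\mathfrak l$ be a Lie superalgebra graded by a totally ordered abelian group. Let $\Omega^\lambda\in\mathfrak l^\lambda\otimes\mathfrak l^{-\lambda}$ be even tensors such that $\Omega^\lambda_{21}=\Omega^{-\lambda}$ and
\begin{equation}\label{E:inv}
[x^{(1)},\Omega^\lambda]+[x^{(2)},\Omega^{\lambda+\mu}]=0\qquad(x\in\mathfrak l^\mu).
\end{equation}
Let $c^0\in\mathfrak l^0\otimes\mathfrak l^0$ be an even solution of the CYBE with $c^0+c^0_{21}=\Omega^0$. Put $c^\lambda=\Omega^\lambda$ for $\lambda>0$ and $c^\lambda=0$ for $\lambda<0$. Then \eqref{E:modes} holds.
\end{lemma}

\begin{proof}
If $\lambda_1<0$ or $\lambda_3>0$, all three terms vanish. If $\lambda_1=\lambda_3=0$, we get the CYBE for $c^0$. If exactly one of $\lambda_1,\lambda_3$ is zero, one term vanishes and the other two cancel by \eqref{E:inv}. Finally, let $\lambda_1>0>\lambda_3$. By \eqref{E:inv} the first term equals $[\Omega_{13}^{\lambda_1},c_{32}^{-\lambda_2}]$, so the first and third terms add up to $[\Omega_{13}^{\lambda_1},\Omega_{23}^{\lambda_2}]$. This cancels the second term, again by \eqref{E:inv}.
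\end{proof}

Let $\Lambda\subset\C$ be a countable subgroup containing $1$ and all the exponents under discussion. Fix $\zeta\in\C$ such that $\Re\zeta>0$ and $\Re(\zeta\lambda)\neq0$ for all nonzero $\lambda\in\Lambda$. Order $\Lambda$ by declaring $\lambda>0$ when $\Re(\zeta\lambda)>0$. Apply Lemma \ref{L:ext} to the twisted loop algebra
$$
L=\bigoplus_{\lambda\in\Lambda}\g^\lambda e^{\lambda u},\qquad \g^\lambda=\g\cap A^\lambda .
$$
It shows that the sum of geometric series
\begin{equation}\label{E:nf}
\rr^{\rm nf}(u)=-c^0-\sum_{\lambda>0}\Omega^\lambda e^{\lambda u}\qquad(\Re u<0)
\end{equation}
is a trigonometric r-matrix with residue $\Omega$ and zero mode $c^0$. We call it the \emph{normal form} of $\rr$.

\subsection{Quantization}\label{S:EK}
We recall the construction of \cite[Sections 2, 3, 5]{EK1}, extended to superalgebras in \cite{G}. Let $r\in A\otimes A$ be an even solution of the CYBE. The spans $\dd_+$ and $\dd_-$ of its left and right components are Lie superalgebras, and $r$ puts them in duality. They form a Manin triple $\dd=\dd_+\oplus\dd_-$. The inclusions of $\dd_\pm$ extend to a homomorphism $\pi:U(\dd)\to A$, which takes the canonical element $\tilde r\in\dd_+\otimes\dd_-$ to $r$. Put $\tilde\Omega=\tilde r+\tilde r_{21}$.

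Let $M_\pm=\operatorname{Ind}_{\dd_\pm}^{\dd}\C$, with generators $1_\pm$. Let $i_\pm:M_\pm\to M_\pm\otimes M_\pm$ be the morphisms sending $1_\pm$ to $1_\pm\otimes1_\pm$. The module $N=M_+\otimes M_-$ is freely generated over $U(\dd)$ by $\one=1_+\otimes1_-$.

We use the Drinfeld category of $\dd$ with the KZ associator \cite{Dr}. Its structure morphisms are the regularized parallel transports, between asymptotic zones on the real line, of the rational KZ equations
$$
\frac{\partial F}{\partial w_k}=\hbar\sum_{j\ne k}\frac{\tilde\Omega_{kj}}{w_k-w_j}F.
$$
The braiding $\beta=\sigma e^{h\tilde\Omega/2}$ corresponds to a counterclockwise half-turn. With associators understood, the twist $J\in U(\dd)^{\otimes2}[[h]]$ is defined by
\begin{equation}\label{E:J}
\beta_{23}\circ(i_+\otimes i_-)(a\one)=\Delta(a)J(\one\otimes\one),\qquad a\in U(\dd).
\end{equation}
The \emph{Etingof-Kazhdan quantization} of $r$ is the solution
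$$
R=(\pi\otimes\pi)(J_{21}^{-1}e^{h\tilde\Omega/2}J)=1+hr+O(h^2)
$$
of the quantum Yang-Baxter equation.

\section{The KZ equations and the main results}

\subsection{The braid group of the cylinder}
Fix an even element $s\in A^0$. From now on, all trigonometric r-matrices have twist $\gamma$ and commute with $s^{(1)}+s^{(2)}$. This property passes to the normal form, and it implies $[s,\g]\subset\g$.

Equations \eqref{E:KZ} are regular on $Y_n=\{u\in\C^n: u_j-u_k\notin2\pi i\Z\text{ for }j\ne k\}$. Let $F$ take values in $(A^{\otimes n}\rtimes S_n)[[h]]$. The group $W=S_n\ltimes(2\pi i\Z)^n$ acts on solutions by
$$
(wF)(u)=\bar w\,F(w^{-1}u).
$$
Here $\bar w=w$ for a permutation, and $\bar w=\gamma^{(k)}$ for the translation $u_k\mapsto u_k-2\pi i$. Choose a base point $u^0$ in the alcove
$$
C=\{u\in(i\R)^n:\ \Im u_1>\dots>\Im u_n>\Im u_1-2\pi\}.
$$
An element of $\Pi_n=\pi_1(Y_n/W)$ is represented by a path $p$ from $u^0$ to some point $w^{-1}u^0$, and products are read from right to left. Let $F\equiv1\bmod h$ be an $A^{\otimes n}[[h]]$-valued solution near $u^0$, and let $F^p$ be its continuation along $p$. The \emph{monodromy representation} $\theta$ is defined by
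$$
wF^p=F\,\theta(p).
$$
We call two representations \emph{equivalent} if they are conjugate by an element of $1+hA^{\otimes n}[[h]]$. Up to equivalence, $\theta$ does not depend on $F$.

The group $\Pi_n$ is generated by $b_1,\dots,b_{n-1}$ and $X_1$. The braid $b_k$ exchanges $u_k$ and $u_{k+1}$ counterclockwise. The braid $X_1$ moves $u_1$ to $u_1+2\pi i$, passing to the left of the other points. These are the generators of \cite{EG}, with the row of base points turned clockwise through a right angle. The product
\begin{equation}\label{E:rot}
\varpi=b_{n-1}\cdots b_1X_1
\end{equation}
is represented by the segment in $C$ from $u^0$ to $(u^0_n+2\pi i,u^0_1,\dots,u^0_{n-1})$.

\subsection{The main results}

\begin{theorem}\label{T:gauge}
For two trigonometric r-matrices $\rr$ and $\rr'$, the following are equivalent.
\begin{enumerate}
\item They have the same residue and the same zero mode.
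\item For every $n$ there is an entire function $G:\C^n\to1+hA^{\otimes n}[[h]]$ such that multiplication by $G$ commutes with $W$ and takes solutions of the KZ equations for $\rr'$ to solutions of those for $\rr$.
\item Their monodromy representations are equivalent for every $n$.
\item Their monodromy representations are equivalent for $n=2$.
\end{enumerate}
\end{theorem}

\begin{definition}
A \emph{lift} of $\rr$ is an even solution $r\in A\otimes A$ of the constant CYBE which commutes with $\gamma\otimes\gamma$ and with $s^{(1)}+s^{(2)}$, and satisfies
$$
r+r_{21}=\Omega,\qquad r^0=c^0.
$$
\end{definition}

\begin{theorem}\label{T:main}
Let $\rr$ be a trigonometric r-matrix, and put $g=\gamma e^{hs}$.
\begin{enumerate}
\item Let $r$ be a lift of $\rr$, and let $R$ be its Etingof-Kazhdan quantization. Then for every $n$ the monodromy of \eqref{E:KZ} is equivalent to the representation
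\begin{equation}\label{E:DK}
b_k\mapsto\sigma_{k,k+1}R_{k,k+1},\qquad X_1\mapsto R_{12}^{-1}R_{13}^{-1}\cdots R_{1n}^{-1}\,g^{(1)}.
\end{equation}
\item Conversely, let $R=1+hr+O(h^2)$ be an even solution of the quantum Yang-Baxter equation which commutes with $g\otimes g$. If the monodromy for $n=2$ is equivalent to \eqref{E:DK}, then $r$ is a lift of $\rr$.
\end{enumerate}
\end{theorem}

These theorems are proved in Sections \ref{S:gauge} and \ref{S:mon}. We first derive some consequences.

\begin{corollary}
If $\gamma=1$, then the monodromy is given by \eqref{E:DK}, where $R$ is the quantization of
$$
r=-\frac1{2\pi i}\int_{-1}^{-1+2\pi i}\rr(u)\,du .
$$
More generally, a lift exists whenever $\g$ has a $\Z$-grading, preserved by $\Ad\gamma$ and $\ad s$, in which $\Omega$ has degree zero and the part of degree zero is $\g\cap A^0$.
\end{corollary}

\begin{proof}
If $\gamma=1$, the integral is $c^0$, which is itself a lift. In general, add to $c^0$ the terms of $\Omega$ whose first factor has positive degree, and use Lemma \ref{L:ext}.
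\end{proof}

The first assertion contains the case \eqref{E:EG} of \cite{EG}, where the operator $X_1$ is written in terms of the antipode. The second applies, for instance, when $\g$ is $\mathfrak{sl}_m$ or $\mathfrak{gl}(m|k)$, $\gamma$ is a diagonal matrix and $s\in\g$. One grades $\g$ by an integer diagonal matrix with the same centralizer as $\gamma$.

Now let $\g$ be a simple Lie algebra with Cartan subalgebra $\h$. Let $\nu$ be a diagram automorphism, possibly trivial, and put $\h_0=\h^\nu$. Let $\gamma=\nu e^{\ad t}$, with $t\in\h_0$, be an automorphism whose fixed subalgebra is $\h_0$, and put $A=U(\g)\rtimes\langle\gamma\rangle$. Consider a trigonometric r-matrix with values in $\g\otimes\g$ whose residue is the Casimir tensor $\Omega$. Its zero mode has the form
$$
c^0=\tfrac12\Omega^0+a,\qquad a\in\wedge^2\h_0 .
$$
All the trigonometric r-matrices of the Belavin-Drinfeld list \cite{BD1} are of this kind, with $\gamma$ a Coxeter automorphism. Let $\bar R=1+hr_{\rm st}+\cdots$ be the R-matrix of the Drinfeld-Jimbo quantum group $U_h(\g)$. Here $r_{\rm st}$ is the standard r-matrix, normalized by $r_{\rm st}+(r_{\rm st})_{21}=\Omega$.

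\begin{corollary}\label{C:BD}
In this situation, let $s\in\h_0$ and let $V$ be a finite dimensional $A$-module. Then the monodromy in $V^{\otimes n}[[h]]$ is equivalent to
$$
b_k\mapsto\sigma_{k,k+1}\bar R_{k,k+1},\qquad
X_1\mapsto\bar R_{12}^{-1}\cdots\bar R_{1n}^{-1}\,(\gamma e^{hs})^{(1)}e^{-h(a_{12}+\dots+a_{1n})},
$$
where $V[[h]]$ is regarded as a module over $U_h(\g)\rtimes\langle\gamma\rangle$. In particular, the Belavin-Drinfeld triple enters only through $a$.
\end{corollary}

\begin{proof}
By Theorem \ref{T:gauge} we may replace $\rr$ by its normal form. This is $\rr_{\rm st}(u)-a$, where $\rr_{\rm st}$ is the normal form with zero mode $\Omega^0/2$. On the subspace of total $\h_0$-weight $\mu$, its KZ equations are those of $\rr_{\rm st}$ with $s$ replaced by $s-(1\otimes\mu)(a)$. The tensor $r_{\rm st}$ is a lift of $\rr_{\rm st}$. The solution constructed in Section \ref{S:mon} commutes with $\h_0$, so Theorem \ref{T:main} may be applied on each weight subspace. This gives the stated formulas, with the Etingof-Kazhdan quantization of $r_{\rm st}$ in place of $\bar R$.

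By \cite{EK6}, the Etingof-Kazhdan quantization of $(\g,r_{\rm st})$ is isomorphic to $U_h(\g)$ as a quasitriangular Hopf algebra, by a map which is the identity on $\h$ and modulo $h$. It remains to make this map commute with $\nu$. Since $\nu$ preserves the twist, it induces a Hopf automorphism of $U_h(\g)$ of finite order. Comparing weights and coproducts, we see that it sends the generators $E_j$, $F_j$ to $t_jE_{\nu j}$, $t_j^{-1}F_{\nu j}$, with $t_j\in1+h\C[[h]]$. The product of the $t_j$ over a $\nu$-orbit is a root of unity, so it equals $1$. Hence a rescaling of the generators makes all $t_j$ equal to $1$.
\end{proof}

Lifts need not exist. Let $A$ be the algebra of $4\times4$ matrices, let $\gamma=\operatorname{diag}(1,1,-1,-1)$, and let $s=0$. Let $\g=\mathfrak{sp}_4$ be defined by a symplectic form for which the eigenspaces of $\gamma$ are orthogonal. Then $\g^0=\mathfrak{sl}_2\oplus\mathfrak{sl}_2$, with standard bases $e_j,f_j,H_j$ for $j=1,2$. Write $x\wedge y=x\otimes y-y\otimes x$, and put
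$$
c^0=\sum_{j=1}^2\big(f_j\otimes e_j+\tfrac14H_j\otimes H_j\big)+\tfrac14H_1\wedge H_2+f_1\wedge e_2 .
$$
This is the Belavin-Drinfeld r-matrix on $\g^0$ for the triple that maps the first simple root to the second \cite{BD2}. Normalize the Casimir tensor $\Omega$ of $\g$ so that $\Omega^0=c^0+c^0_{21}$. By Lemma \ref{L:ext},
\begin{equation}\label{E:sp4}
\rr(u)=\frac{e^u\Omega^0+e^{u/2}\Omega^{1/2}}{e^u-1}-c^0
\end{equation}
is a trigonometric r-matrix.

\begin{proposition}
The r-matrix \eqref{E:sp4} has no lift. Hence its monodromy is not equivalent to \eqref{E:DK} for any $R$ as in Theorem \ref{T:main}(2).
\end{proposition}

\begin{proof}
Let $r$ be a lift. By Section \ref{S:EK}, each component $x$ of $r$ satisfies $[x^{(1)}+x^{(2)},\Omega]=0$. Hence $[x,\g]\subset\g$, and so $x\in\g\oplus\C1$. Projecting along $\C1$, we may assume $r\in\g\otimes\g$. The simple roots of $\mathfrak{sp}_4$ have different lengths, so its only Belavin-Drinfeld triple is the empty one. By \cite{BD2}, the span of the left components of $r$ therefore lies in a Borel subalgebra. This span is stable under $\Ad\gamma$, so it contains the left components of $r^0=c^0$. These include $e_2$ and $f_2$, which is a contradiction.
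\end{proof}

\section{KZ equations with the same residue and zero mode}\label{S:gauge}

In this section we prove Theorem \ref{T:gauge}. The main step is (1)$\Rightarrow$(2), and it is enough to prove it for $\rr'=\rr^{\rm nf}$. By \eqref{E:tails},
$$
f=\rr(u-v)-\rr'(u-v)
$$
is then an element of the algebraic tensor product $L\otimes L$. Let $E\subset L$ be the span of its components. This is a finite dimensional graded subspace, and $f$ is a nondegenerate skew form on $E^*$. Since the zero modes agree, $E$ has no part of degree zero. Therefore the derivation $D_0=d/du$ of $L$ is \emph{invertible on $E$}. Put $D_1=\ad s$ and $D=D_0-\hbar D_1$, and extend these derivations to $U=U(L)$.

For $\mathbf u=(u_1,\dots,u_n)$, let $\ev_{\mathbf u}:U\to U(\g)^{\otimes n}$ be the homomorphism sending $x\in L$ to $\sum_kx(u_k)^{(k)}$. If $a\in U$ has filtration degree exactly $n$, then the component of $\ev_{\mathbf u}(a)$ in the $n$th tensor power of the augmentation ideal is the symmetrized symbol of $a$. This is a nonzero function of $\mathbf u$. So identities in tensor powers of $U$ may be checked after evaluation at generic points.

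For two groups of points put $\rr(\mathbf u,\mathbf v)=\sum_{j,k}\rr(u_j-v_k)$, where each term acts in the factors attached to $u_j$ and $v_k$.

\begin{lemma}
There is a unique linear map $\delta:U\to U\otimes U$ such that
\begin{equation}\label{E:delta}
(\ev_{\mathbf u}\otimes\ev_{\mathbf v})\delta(a)=\rr(\mathbf u,\mathbf v)\ev_{\mathbf u,\mathbf v}(a)-\ev_{\mathbf u,\mathbf v}(a)\,\rr'(\mathbf u,\mathbf v).
\end{equation}
Its transpose is a Poisson bracket on the supercommutative algebra $\OO=U^*$. The transposes $v_0,v_1$ of $D_0,D_1$ are Poisson derivations of $\OO$.
\end{lemma}

\begin{proof}
Uniqueness follows from the remark above. For $x\in L$ put
$$
\delta'(x)=[\rr'(u-v),\,x(u)^{(1)}+x(v)^{(2)}].
$$
By \eqref{E:tails} and the invariance of $\Omega$, this function has finitely many Fourier modes, so it lies in $L\otimes L$. The rules $\delta(1)=f$ and $\delta(ax)=\delta(a)\Delta(x)+\Delta(a)\delta'(x)$ now produce an element satisfying \eqref{E:delta} for every monomial. This proves existence.

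Skew-symmetry follows from unitarity, and the Leibniz rule from the additivity of $\rr(\mathbf u,\mathbf v)$ in each group of points. For the Jacobi identity, take three groups of points, and write $\rr_{12},\rr_{13},\rr_{23}$ for the corresponding sums. They satisfy $\rr_{jk}=-\rr_{kj}$ and the CYBE, and so do the $\rr'_{jk}$. Omitting $\ev$, the element $(\delta\otimes1)\delta(a)$ evaluates to
$$
\rr_{12}(\rr_{13}+\rr_{23})a-\rr_{12}\,a\,(\rr'_{13}+\rr'_{23})-(\rr_{13}+\rr_{23})\,a\,\rr'_{12}+a(\rr'_{13}+\rr'_{23})\rr'_{12}.
$$
The cyclic sums of the first and of the last term vanish by the CYBE. The cyclic sums of the two middle terms cancel each other. The last assertion holds because $\rr$ and $\rr'$ are invariant under simultaneous translation of the points and commute with $s^{(1)}+s^{(2)}$.
\end{proof}

\begin{proposition}\label{P:KMS}
There is an even element $\mathcal G\in1+hU[[h]]$ such that
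\begin{equation}\label{E:G}
(D\otimes1)\Delta(\mathcal G)=\hbar\,\delta(\mathcal G).
\end{equation}
\end{proposition}

\begin{proof}
Put $v=v_0-\hbar v_1$ and $\langle\phi\rangle=\phi(\mathcal G)$ for $\phi\in\OO$. Then \eqref{E:G} becomes the classical KMS condition
\begin{equation}\label{E:KMS}
\langle v(\phi)\psi\rangle=\hbar\langle\{\phi,\psi\}\rangle .
\end{equation}
We solve it by a formal Gibbs measure on the symplectic leaf through the identity.

\emph{Step 1: the leaf.} Give $\OO$ the topology of pointwise convergence on $U$. Let $\varepsilon:\OO\to\C$ be evaluation at $1\in U$, and let $\m=\ker\varepsilon$. Note that
$$
\varepsilon\{\phi,\psi\}=(\phi\otimes\psi)(f).
$$
Let $\p$ denote $\OO$ regarded as a Lie superalgebra. It acts on $\OO$ by the derivations $\{\psi,\cdot\}$. Those $\psi$ for which $\{\psi,\OO\}\subset\m$ form a subalgebra $\p_0$. They are exactly the $\psi$ that vanish on $E$, so $\p/\p_0=E^*$. As in the theory of coinduced modules \cite{Bl}, define
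$$
\rho:\OO\to B=\big(U(\p)/\p_0U(\p)\big)^*,\qquad \rho(\phi)(b)=\varepsilon(b\cdot\phi).
$$
By the Poincar\'e-Birkhoff-Witt theorem, $B$ is an algebra of formal power series in $\dim E$ even and odd variables. By the Leibniz rule, $\rho$ is an algebra homomorphism. Each $\{\psi,\cdot\}$ is the transpose of an operator on $U$. Hence each functional $\phi\mapsto\rho(\phi)(b)$ is evaluation at an element of $U$, and $\rho$ is continuous.

Choose homogeneous $x_1,\dots,x_m\in\m$ which restrict to a basis of $E^*$. Since $f$ is nondegenerate on $E^*$, the $\rho(x_j)$ are coordinates in $B$. Power series in the $x_j$ converge in $\OO$, so $\rho$ is surjective. Its kernel is the largest $\p$-stable subspace of $\m$. Thus it is a Poisson ideal, and it is stable under $v_0$ and $v_1$. We conclude that $B$ is the algebra of functions on a formal symplectic supermanifold with tangent space $E$. The Poisson vector fields $v_0,v_1$ on it vanish at the origin, and the linear part of $v_0$ is the transpose of $D_0|_E$, which is invertible.

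\emph{Step 2: the measure.} By the formal Darboux theorem \cite{K}, $B$ has coordinates $y_j$ with constant Poisson brackets. By the Poincar\'e lemma, $v_j=\{H_j,\cdot\}$ for even $H_0,H_1\in B$ vanishing to second order. The Hessian of $H_0$ is nondegenerate by Step 1. Put $H=H_0-\hbar H_1$, and for $\phi\in B$ define
$$
\langle\phi\rangle=\frac{\int\phi\,e^{H/\hbar}\,dy}{\int e^{H/\hbar}\,dy}\in\C[[h]].
$$
Here the integrals are formal Laplace expansions, computed by Wick's rule from the quadratic part of $H_0$. We have $\langle\phi\rangle\equiv\phi(0)\bmod h$, and each coefficient of $\langle\phi\rangle$ depends on a finite jet of $\phi$. The formal integral of a partial derivative is zero, and Hamiltonian vector fields have zero divergence in the coordinates $y_j$. Therefore $\int\{\phi,\psi e^{H/\hbar}\}\,dy=0$, that is,
$$
\big\langle\hbar\{\phi,\psi\}+\{\phi,H\}\psi\big\rangle=0.
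$$
This is \eqref{E:KMS} in $B$. Pull the functional back to $\OO$ by $\rho$. Each of its coefficients is then a finite combination of the functionals $\phi\mapsto\rho(\phi)(b)$, so it is evaluation at an element of $U$. These elements are the coefficients of $\mathcal G$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T:gauge}]
Assume (1), with $\rr'=\rr^{\rm nf}$, and let $G(\mathbf u)$ be the image of $\ev_{\mathbf u}(\mathcal G)$ in $A^{\otimes n}[[h]]$. It is entire, and $G(w\mathbf u)=\bar wG(\mathbf u)\bar w^{-1}$ for $w\in W$, by the definitions of $\ev$ and $L$. Evaluate \eqref{E:G} with the first group consisting of $u_k$ and the second of the other points. This gives
$$
\frac{\partial G}{\partial u_k}=\hbar\Big(\sum_{j\neq k}\rr_{kj}(u_k-u_j)+s^{(k)}\Big)G-\hbar\,G\Big(\sum_{j\neq k}\rr'_{kj}(u_k-u_j)+s^{(k)}\Big),
$$
which is (2). The implications (2)$\Rightarrow$(3)$\Rightarrow$(4) are clear.

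For (4)$\Rightarrow$(1), take $n=2$ and move the base point into the region $\Re u_1<\Re u_2$. Integrating \eqref{E:KZ} to first order, we get
\begin{equation}\label{E:first}
\theta(b_1^2)=1+h\Omega+O(h^2),\qquad \theta(X_1)=\gamma^{(1)}\big(1+hZ+O(h^2)\big).
\end{equation}
By \eqref{E:Fourier}, the component of $Z$ in $A^0\otimes A$ is $s^{(1)}-c^0$. An equivalence does not change the term $h\Omega$, and it changes $Z$ by an element in the image of $(\Ad\gamma^{-1}-1)\otimes1$. So $\Omega$ and $c^0$ are invariants of the equivalence class of $\theta$.
\end{proof}

\section{Monodromy of the equations in normal form}\label{S:mon}

In this section we prove Theorem \ref{T:main}. Let $r$ be a lift of $\rr$, and let $\dd$ be its Manin triple. The operators $\Ad\gamma$ and $\ad s$ preserve $\dd_\pm$ and the pairing between them. So they act on $\dd$ by an automorphism and a derivation, compatibly with $\pi$.

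By Theorem \ref{T:gauge}, we may replace $\rr$ by its normal form. This is the image under $\pi\otimes\pi$ of $-\tilde r^0-\sum_{\lambda>0}\tilde\Omega^\lambda e^{\lambda u}$, which is an r-matrix over $\dd$ by Lemma \ref{L:ext}. We work with the latter and drop the tildes.

Next, we write $F=\exp(\hbar\sum_ku_ks^{(k)})F'$ and pass to $F'$. This removes $s$ from the equations, replaces $\gamma$ by $g$ in the action of $W$, and replaces $\rr(u)$ by $(e^{-\hbar u\ad s}\otimes1)\rr(u)$. The monodromy is unchanged. We denote the new r-matrix again by $\rr$. Let $\alpha$ be the automorphism of $\dd[[h]]$ induced by $\Ad g$; it acts on $M_\pm[[h]]$, fixing $1_\pm$. Then:
\begin{enumerate}
\item[(a)] $\rr(u)$ has residue $\Omega$ at $0$, and $\rr(u+2\pi i)=(\alpha^{-1}\otimes1)\rr(u)=(1\otimes\alpha)\rr(u)$.
\item[(b)] $\rr(u)$ kills $1_+\otimes1_+$ and $1_-\otimes1_-$.
\item[(c)] As $\tau\to+\infty$, each coefficient of $\rr(u-\zeta\tau)$ grows at most polynomially, and each coefficient of $\rr(u-\zeta\tau)(1_+\otimes1_-)$ decays exponentially.
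\end{enumerate}
Property (b) holds because $\rr(u)$ has coefficients in $\dd_+\otimes\dd_-+\dd_-\otimes\dd_+$. Property (c) holds because $r^0\in\dd_+\otimes\dd_-$ and $\Re(\zeta\lambda)>0$ for $\lambda>0$.

We first construct a distinguished solution with values in Verma modules. The equation defining it is of the type introduced in \cite{ABRR}. Consider points $x_1,\dots,x_p$ carrying $M_+$ and points $y_1,\dots,y_q$ carrying $M_-$, in the convex domain
$$
T_{p,q}=\{\Re x_j<\Re y_k\text{ for all }j,k\}.
$$

\begin{lemma}\label{L:xi}
The KZ equations have solutions $\xi_{p,q}$ with values in $(M_+^{\otimes p}\otimes M_-^{\otimes q})[[h]]$, holomorphic on all of $T_{p,q}$, with the following properties.
\begin{enumerate}
\item $\xi_{p,q}\equiv1_+^{\otimes p}\otimes1_-^{\otimes q}\bmod h$.
\item $\xi_{p,q}$ is equivariant under $S_p\times S_q$. Adding $2\pi i$ to a variable has the effect of applying $\alpha^{-1}$ in the corresponding factor.
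\item The restriction of $\xi_{p,q}$ to $x_j=x_{j+1}$ is obtained from $\xi_{p-1,q}$ by applying $i_+$ in the $j$th factor. The same holds for $y_k=y_{k+1}$ and $i_-$.
\end{enumerate}
\end{lemma}

\begin{proof}
Put $\partial=\sum_j\partial/\partial x_j$, $K=\sum_{j,k}\rr(x_j-y_k)$ and $\xi^0=1_+^{\otimes p}\otimes1_-^{\otimes q}$. The function $K$ is holomorphic on $T_{p,q}$. Call a holomorphic function \emph{small} if each of its coefficients decays exponentially, locally uniformly, when all the $x_j$ are shifted by $-\zeta\tau$ and $\tau\to+\infty$. Integration along these rays shows that $\partial$ is invertible on small functions. By (c), $K$ preserves small functions, and $K\xi^0$ is small. Hence the equation
\begin{equation}\label{E:ABRR}
\partial\xi=\hbar K\xi
\end{equation}
has no nonzero small solutions, and it has a unique solution with $\xi-\xi^0$ small, namely
$$
\xi_{p,q}=\sum_{l\ge0}(\hbar\,\partial^{-1}K)^l\xi^0.
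$$
Property (1) is clear, and (2) and (3) follow from uniqueness.

Let $\nabla_z$ be the KZ operator of one of the variables $z$. By unitarity, $\partial-\hbar K=\sum_j\nabla_{x_j}$, and by flatness this operator commutes with $\nabla_z$. So $\nabla_z\xi_{p,q}$ solves \eqref{E:ABRR} away from the diagonals. It is small there by (b) and (c). Therefore it vanishes.
\end{proof}

We will use the standard description of solutions near a collision of points (cf.\ \cite{Dr}). Let $I$ be a set of variables, and let $\Omega_I$ be the sum of the $\Omega_{jk}$ over pairs in $I$. Put $u_j=u+\epsilon w_j$ for $j\in I$. Since $\rr$ has a simple pole, the connection has a logarithmic pole at $\epsilon=0$, with residue $\hbar\Omega_I$. So every solution $F$ has a \emph{leading term}
$$
\lim_{\epsilon\to0^+}\epsilon^{-\hbar\Omega_I}F,
$$
which determines $F$. The leading term satisfies the rational KZ equations in the $w_j$. It also satisfies the KZ equations for $\rr$ in $u$ and the remaining variables, where $u$ carries the tensor product of the colliding modules. For nested or disjoint sets the limits can be taken in either order, because the corresponding divisors cross normally and their residues commute.

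For $u\in Y_n\cap(i\R)^n$, define $\Theta_n(u)\in U(\dd)^{\otimes n}[[h]]$ by letting each $y_k$ collide with $x_k$:
$$
\Theta_n(u)\one^{\otimes n}=\lim_{\epsilon\to0^+}\prod_{k=1}^n\epsilon^{-\hbar\Omega_{x_ky_k}}\;\xi_{n,n}(u_1,\dots,u_n;\,u_1+\epsilon,\dots,u_n+\epsilon).
$$
Here the factors are regrouped into $N^{\otimes n}$. We have $\Theta_n\equiv1\bmod h$, and on each connected component of its domain $\Theta_n$ is the restriction of a solution of the KZ equations. Put $F=\pi^{\otimes n}(\Theta_n)$. By Lemma \ref{L:xi}(2),
\begin{equation}\label{E:equiv}
F(w^{-1}u)=\bar w^{-1}F(u)\,\bar w\qquad(w\in W),
\end{equation}
where now $\bar w$ is formed with $g$. The uniqueness in the proof of Lemma \ref{L:xi} also shows that $\Theta_n$ is invariant under every derivation of the Manin triple that commutes with $\gamma$ and $s$. This was used in Corollary \ref{C:BD}.

\begin{lemma}\label{L:wall}
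Let $u\in C$ tend to a generic point of the wall $u_k=u_{k+1}$, and take $\arg(u_{k+1}-u_k)=-\pi/2$. Then
$$
(u_{k+1}-u_k)^{-\hbar\Omega_{k,k+1}}\,\Theta_n\ \longrightarrow\ \Delta_k(\Theta_{n-1})\,J_{k,k+1},
$$
where $\Delta_k$ is the coproduct applied in the $k$th factor.
\end{lemma}

\begin{proof}
The pairs $(x_l,y_l)$ with $l\neq k,k+1$ may be collapsed first, and after that they play no role. So we write the argument for $n=2$. Let $\Xi$ be the leading term of $\xi_{2,2}$ when all four points collide at $u$. It solves the rational KZ equations. It is holomorphic on $T_{2,2}$, since by Cauchy's formula the convergence extends to the diagonals $x_1=x_2$ and $y_1=y_2$.

The tensor $\Omega$ is invariant and kills $1_\pm\otimes1_\pm$, so it vanishes on the images of $i_\pm$. Lemma \ref{L:xi}(3) therefore gives
$$
\Xi(x,x;y,y)=(i_+\otimes i_-)\,(y-x)^{\hbar\Omega}\,\Theta_1(u)\one .
$$
Thus $\Xi$ is the solution whose leading term in the real zone $(x_1x_2)(y_1y_2)$ is $(i_+\otimes i_-)(\Theta_1(u)\one)$.

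Starting from this zone, lower $x_2$ and $y_2$ by the same amount. Then move the points horizontally until $(x_1,y_1)$ and $(x_2,y_2)$ form two close pairs, the first directly above the second. This path stays in $T_{2,2}$, and it ends in the zone which computes the limit in the lemma. Now turn the second pair counterclockwise about the first through a right angle, keeping each pair horizontal. This brings us to the real zone $(x_1y_1)(x_2y_2)$, and it changes $\arg(x_2-x_1)$ from $-\pi/2$ to $0$.

Along the whole path, $x_2$ passes once below $y_1$, so the path is the braid $\beta_{23}$. By \eqref{E:J}, the leading term of $\Xi$ in the last zone is $\Delta(\Theta_1(u))J(\one\otimes\one)$. Since limits for nested collisions commute, the lemma follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T:main}]
(1) We compute $\theta$ using the solution $F$ on $C$. The braid $b_k$ may be performed near the wall $u_k=u_{k+1}$. It multiplies the leading term of Lemma \ref{L:wall} on the left by $\sigma_{k,k+1}e^{h\Omega_{k,k+1}/2}$. This element commutes with $\Delta_k(\Theta_{n-1})$, and
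$$
\sigma e^{h\Omega/2}J=J\cdot\sigma J_{21}^{-1}e^{h\Omega/2}J.
$$
Hence $\theta(b_k)=\sigma_{k,k+1}R_{k,k+1}$.

The path representing $\varpi$ stays inside $C$, so no continuation is needed along it. By \eqref{E:equiv},
$$
\theta(\varpi)=\sigma_{n-1,n}\cdots\sigma_{12}\,g^{(1)}.
$$
On the other hand,
$$
\theta(b_{n-1}\cdots b_1)=\sigma_{n-1,n}\cdots\sigma_{12}\,R_{1n}\cdots R_{12}.
$$
By \eqref{E:rot}, we obtain $\theta(X_1)=R_{12}^{-1}\cdots R_{1n}^{-1}g^{(1)}$.

(2) The quantum Yang-Baxter equation for $R$ implies the CYBE for $r$. The relation $[R,g\otimes g]=0$, taken at order $h$, shows that $r$ commutes with $\gamma\otimes\gamma$. Its $\Ad(\gamma\otimes\gamma)$-invariant part at order $h^2$ shows that $r$ commutes with $s^{(1)}+s^{(2)}$. Finally, for the representation \eqref{E:DK} with $n=2$, the two invariants found in \eqref{E:first} are $r+r_{21}$ and $s^{(1)}-r^0$. Therefore $r+r_{21}=\Omega$ and $r^0=c^0$, so $r$ is a lift.
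\end{proof}

\end{document}
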